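\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}{\mathcal}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Fat points via Wronskians]{Fat points on K3 and abelian surfaces via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zahariuc showed that linear systems with general fat base points are never special in the primitive class of a very general K3 or abelian surface, in the Du Val classes on the plane blown up at $9$ very general points, and in certain classes on elliptic ruled surfaces. We give a short, self-contained proof. The Segal--Wilson theorem used in the original argument is replaced by the nonvanishing of a Wronskian formed from Jacobi's theta function. The first order deformation computations are replaced by the observation that the very general surface contains few elliptic curves.
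\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

The Segre--Harbourne--Gimigliano--Hirschowitz Conjecture predicts the dimension of a linear system of plane curves with assigned multiplicities at general points; see \cite{BM04} for an overview. For the same problem on other surfaces, see for example \cite{DL05, Hu13, La11, Za19}. Most known results restrict either the number of points or the multiplicities.

The purpose of this note is to give a simpler proof of the following theorem of Zahariuc, which restricts neither. We work over $\CC$.

\begin{theorem}[{\cite[Theorem 1.1]{Za23}}]\label{theorem: main}
Suppose that the smooth projective surface $S$ and the line bundle $\sh L$ on $S$ fall under one of these cases:
\begin{enumerate}
\item\label{case: K3} $(S,\sh L)$ is very general among primitively polarized K3 surfaces of a given degree;
\item\label{case: abelian} $(S,\sh L)$ is very general among $(1,d)$-polarized abelian surfaces, for a given $d \geq 1$;
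\item\label{case: Du Val} $S$ is $\PP^2$ blown up at $9$ very general points, and $\sh L = \sh O_S(G-kK_S)$ for a $(-1)$-curve $G$ and an integer $k \geq 1$;
\item $S=\PP\sh E$ is ruled over an arbitrary smooth projective genus $1$ curve $E$, where
\begin{enumerate}
\item\label{case: split} $\sh E = \sh O_E \oplus \sh J$ for a very general $\sh J \in \Pic^0(E)$, or
\item\label{case: Atiyah} $\sh E$ is the nonsplit extension of $\sh O_E$ by itself,
\end{enumerate}
and $\sh L$ is ample, of degree $1$ on the section defined by $\sh E \twoheadrightarrow \sh O_E$.
\end{enumerate}
For positive integers $m_1,\ldots,m_n$ and general points $p_1,\ldots,p_n \in S$, write $|\sh L(m_1,\ldots,m_n)|$ for the system of members of $|\sh L|$ with multiplicity at least $m_j$ at each $p_j$. Then
\begin{equation}\label{equation: expected}
\dim |\sh L(m_1,\ldots,m_n)| = \max\{-1, \dim|\sh L| - N\}, \qquad N = \sum_{j=1}^n \frac{m_j(m_j+1)}{2},
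\end{equation}
where dimension $-1$ means that the system is empty.
\end{theorem}

The proof in \cite{Za19, Za23} has two parts. One is a reduction to the case of a single point on the \emph{Atiyah surface}, the surface in case \ref{case: Atiyah}. The idea, inspired by work of Chen (see \cite{Ch02}), is to specialize $S$ to an elliptic surface and blow up fibres in the total space. It requires checking, for each family, that the normal bundle of a fibre does not split. The other part treats the single point using tangential covers, compactified Jacobians, and a theorem of Segal and Wilson \cite{SW85} on the KP flow.

We keep Zahariuc's idea of reaching the Atiyah surface through an elliptic specialization, and his choices of special surfaces, but we use none of the results of those papers. In \S\ref{section: Atiyah} we show that, for any number of points in one fibre of the Atiyah surface, the interpolation matrix is the Wronskian matrix of some explicit linearly independent functions. In \S\ref{section: main} we blow up a maximal infinitesimal deformation of an elliptic fibre, rather than the fibre itself. Nonsplitting is then automatic, and each remaining case takes a few lines.

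Our formula for curves on the Atiyah surface is equivalent to the description of Calogero--Moser spectral curves by D'Hoker and Phong \cite[(3.12)]{DP98}, and Wronskians are a familiar tool in KP theory. Passing to the first order at which a curve is obstructed is in the spirit of Ueda \cite{Ue83}. Jets of theta functions on an elliptic ruled surface also occur in the recent proof of Nagata's conjecture \cite{Op26, Te26}, where the elliptic curve degenerates; here it stays fixed.

Throughout, $N$ is as in \eqref{equation: expected}. To prove \eqref{equation: expected} for a pair $(S,\sh L)$ and all $m_1,\ldots,m_n$, it suffices to prove the following.
\begin{itemize}
\item[$(*)$] \emph{Whenever $N \geq h^0(\sh L)$, there are distinct points $p_1,\ldots,p_n$ at which $|\sh L(m_1,\ldots,m_n)|$ is empty.}
\end{itemize}
Indeed, if $N<h^0(\sh L)$, we apply $(*)$ after adding $h^0(\sh L)-N$ simple points, each of which lowers the dimension by at most $1$. So in all cases the inequality $\leq$ in \eqref{equation: expected} holds for some points, and hence for general points by semicontinuity. The inequality $\geq$ follows by counting equations.

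\section{Proof for the Atiyah surface}\label{section: Atiyah}

\subsection{Independence of derivatives of $\theta$}

We will twice use the classical \emph{Wronskian criterion}: if $g_1,\ldots,g_h$ are linearly independent holomorphic functions on a connected open subset of $\CC$, then the determinant of the matrix $(g_l^{(k)})$, where $1 \leq l \leq h$ and $0 \leq k<h$, is not identically zero.

Fix $\tau$ in the upper half plane, and let
$$ \theta(z) = \sum_{\ell \in \ZZ} e^{\pi i \ell^2 \tau + 2\pi i \ell z}. $$

\begin{lemma}\label{lemma: independence}
The functions $\phi_{jab}(z) = \partial_z^a\left(z^b e^{jz}\theta(z)\right)$, for integers $j,a,b \geq 0$, are linearly independent over $\CC$.
\end{lemma}

\begin{proof}
A nontrivial relation has the form
$$ \sum_{j,b} Q_{jb}(\partial_z)\left(z^be^{jz}\theta\right) = 0, $$
with finitely many polynomials $Q_{jb}$, not all zero. Let $(j,b)$ be lexicographically largest with $Q = Q_{jb} \neq 0$. By the Leibniz rule, the left hand side is the sum of $z^be^{jz}Q(\partial_z+j)\theta$ and of terms $z^{b'}e^{j'z}\psi(z)$, with $(j',b')<(j,b)$ and $\psi$ of period $1$. Replace $z$ by $z+u$, divide by $u^be^{ju}$, and let the integer $u$ tend to $+\infty$. We obtain $Q(\partial_z+j)\theta=0$. The Fourier coefficients of this function are $Q(2\pi i\ell+j)e^{\pi i \ell^2\tau}$, so $Q$ has infinitely many roots, a contradiction.
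\end{proof}

\subsection{Fat points in one fibre}

Let $E$ be a smooth projective curve of genus $1$, and $\sh M$ a line bundle of degree $1$ on $E$. Let $\rho:A \to E$ be a nontrivial torsor under $\sh O_E$. In other words, $A$ is a bundle of affine lines with no section, whose local fibre coordinates are related by translations $w_\alpha = w_\beta+\xi_{\alpha\beta}$. If a section of $\rho^*\sh M$ is polynomial in the fibre coordinates, its \emph{degree} means its degree in any of them.

\begin{proposition}\label{proposition: Wronskian}
For any positive integers $m_1,\ldots,m_n$, there are distinct points $x_1,\ldots,x_n \in A$ such that no nonzero section of $\rho^*\sh M$ of degree less than $N$ has multiplicity at least $m_j$ at $x_j$ for all $j$.
\end{proposition}

\begin{proof}
Write $E = \CC/(\ZZ+\ZZ\tau)$, choosing the origin so that $\theta$ represents a generator of $H^0(\sh M)$. The quotient of $\CC^2$ by
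$$ (z,w) \mapsto (z+1,w), \qquad (z,w) \mapsto (z+\tau,w+2\pi i) $$
is a torsor under $\sh O_E$. It is nontrivial: a section would be an entire function $c$ with $c(z+1)=c(z)$ and $c(z+\tau)=c(z)+2\pi i$, but then $c'$ would be doubly periodic, hence constant, and no affine function satisfies both equations. Since $h^1(\sh O_E)=1$, we may identify $A$ with this quotient after rescaling the fibre coordinates. Sections of $\rho^*\sh M$ become entire functions $\sigma$ such that
\begin{equation}\label{equation: automorphy}
\sigma(z+1,w)=\sigma(z,w), \qquad \sigma(z+\tau,w+2\pi i) = e^{-\pi i\tau-2\pi i z}\sigma(z,w).
\end{equation}

The operator $\partial_z+w$ preserves \eqref{equation: automorphy}, so $(\partial_z+w)^k\theta$ is a section of degree $k$ with leading coefficient $\theta$. On the other hand, by \eqref{equation: automorphy}, the leading coefficient of any polynomial section lies in $H^0(\sh M)=\CC\theta$. By induction on the degree, every section of degree less than $N$ is therefore of the form
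\begin{equation}\label{equation: basis}
\sigma = \sum_{k=0}^{N-1} c_k(\partial_z+w)^k\theta = e^{-zw}\sum_{k=0}^{N-1} c_k\,\partial_z^k\left(e^{zw}\theta(z)\right), \qquad c_k \in \CC.
\end{equation}
Multiplying by $e^{zw}$, which does not affect multiplicities, and differentiating, we find
$$ \partial_z^a\partial_w^b\left(e^{zw}\sigma\right)\Big|_{w=j} = \sum_{k=0}^{N-1} c_k\,\phi_{jab}^{(k)}(z). $$
Let $x_j \in A$ be the image of $(z_0,j)$. Then $\sigma$ has multiplicity at least $m_j$ at $x_j$ for all $j$ if and only if
$$ \sum_{k=0}^{N-1} c_k\,\phi_{jab}^{(k)}(z_0) = 0 \qquad \text{for } 1 \leq j \leq n \text{ and } a+b<m_j. $$
The determinant of this $N \times N$ system is the Wronskian at $z_0$ of the $N$ functions $\phi_{jab}$ involved. By Lemma \ref{lemma: independence}, it is nonzero for a suitable $z_0$.
\end{proof}

This proves case \ref{case: Atiyah} of Theorem \ref{theorem: main}. Indeed, let $E_\infty \subset S$ be the distinguished section. Then $A = S \setminus E_\infty$ is the torsor of splittings of the extension $\sh E$, so it is nontrivial. As $E_\infty^2=0$, we have $\sh L = \sh O_S(kE_\infty)\otimes\rho^*\sh M$, where $\rho$ is the ruling and $\deg \sh M=1$. Thus $H^0(\sh L)$ is the space of sections of $\rho^*\sh M$ on $A$ of degree at most $k$. It has dimension $k+1$ by \eqref{equation: basis}, and Proposition \ref{proposition: Wronskian} gives $(*)$.

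\begin{remark}
For $n=1$ and $k=N-1$, the zeros of the Wronskian are exactly the fibres of $A$ along which interpolation fails. The question of locating these fibres is raised at the end of \cite[\S2]{Za19}. For a double point, the Wronskian is $\pm e^{3z}\theta(z)^3\wp'(z-q)$, where $q$ is a zero of $\theta$. We recover the three fibres found there, over the points which differ from $q$ by nonzero $2$-torsion.
\end{remark}

\section{Proof of the main theorem}\label{section: main}

Given a surface with a line bundle $\sh L$, call a curve $C$ on it \emph{$\sh L$-elliptic} if it is smooth and connected of genus $1$, with $C^2=0$ and $\sh L\cdot C=1$. The remaining cases will follow from this variant of \cite[Proposition 3.1]{Za19}, in which there is no infinitesimal, ampleness or vanishing hypothesis.

\begin{proposition}\label{proposition: degeneration}
Let $\pi:X \to T$ be a smooth projective family of connected surfaces over an irreducible quasi-projective variety. Let $\sh L_X$ be a line bundle on $X$, with restrictions $\sh L_t$ to the fibres $X_t$. Suppose that
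\begin{enumerate}
\item[(i)] for some point $0 \in T$, there is a morphism $f:X_0 \to Y$ onto a smooth curve whose general fibre is $\sh L_0$-elliptic;
\item[(ii)] for very general $t \in T$, the surface $X_t$ contains only finitely many $\sh L_t$-elliptic curves.
\end{enumerate}
Then $(X_t,\sh L_t)$ satisfies $(*)$ for very general $t \in T$.
\end{proposition}

The idea is as follows. By (ii), a general fibre $E$ of $f$ deforms with the surface only to finite order. The obstruction to going further is a nontrivial torsor $A \to E$, and after a rescaling, small neighbourhoods in $X_t$ converge to $A$. Sections of $\sh L_t$ converge to sections of small degree on $A$, to which Proposition \ref{proposition: Wronskian} applies.

\begin{proof}
Let $h$ be the generic value of $h^0(\sh L_t)$; we may assume $h \geq 1$. Fix $m_1,\ldots,m_n$ with $N \geq h$. The set of $t$ such that $|\sh L_t(m_1,\ldots,m_n)|$ is empty for some choice of distinct points is Zariski open, by semicontinuity and because $\pi$ is smooth. There are only countably many choices of multiplicities, so it suffices to show that this set is nonempty.

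For this, we may replace $T$ by the normalization of an irreducible curve through $0$ and a very general point. Then (ii) holds for all but countably many points of $T$, and $h$ is unchanged. From now on $t$ denotes a local parameter at $0$.

\smallskip\noindent\emph{Step 1: the choice of a fibre.}
The sheaf $\pi_*\sh L_X$ is torsion free, so it has a basis $s_1,\ldots,s_h$ near $0$. A section which vanishes on a fibre of $\pi$ is divisible by the equation of that fibre. Hence the $s_l$ are linearly independent on $X_0$, and they form a basis of $H^0(\sh L_t)$ for small $t \neq 0$.

\begin{lemma}\label{lemma: fibre}
There is an $\sh L_0$-elliptic fibre $E$ of $f$ such that
\begin{enumerate}
\item[(a)] every nonzero linear combination of the $s_l|_{X_0}$ vanishes to order less than $h$ along $E$;
\item[(b)] there is a largest integer $r \geq 1$ for which $E$ extends to a closed subscheme $E_r$ of $\{t^r=0\} \subset X$, flat over $\CC[t]/(t^r)$.
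\end{enumerate}
\end{lemma}

\begin{proof}
Take a disk in $Y$ over which all fibres are $\sh L_0$-elliptic. On each of them $h^0(\sh L_0)=1$, so over the disk $f_*\sh L_0$ has a generator $\epsilon$ which is nonzero on each fibre. Write $s_l|_{X_0} = (g_l\circ f)\epsilon$. The functions $g_l$ are linearly independent, and (a) holds wherever their Wronskian is nonzero.

It remains to see that (b) excludes only finitely many fibres. Let $H$ be the open subscheme of the relative Hilbert scheme of $X/T$ which parametrizes $\sh L_t$-elliptic curves with the same Hilbert polynomial as the fibres of $f$. It is of finite type. By (ii), its irreducible components which dominate $T$ are curves, so they contain only finitely many points over $0$. If $[E]$ is not one of these points, then $t$ vanishes on every component through $[E]$, so $t^R=0$ in $\sh O_{H,[E]}$ for some $R$. An extension $E_r$ gives a homomorphism $\sh O_{H,[E]} \to \CC[t]/(t^r)$ sending $t$ to $t$, whence $r \leq R$.
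\end{proof}

\noindent\emph{Step 2: the torsor.}
Fix $E$ and $E_r$ as in the lemma, and pass to the classical topology. Let $y$ be the pullback to $X_0$ of a local coordinate on $Y$ centred at $f(E)$. By flatness, we can cover $E$ by polydisks $U_\alpha \subset X$ with coordinates $(z_\alpha,y_\alpha,t)$, such that $y_\alpha|_{X_0}=y$ and $E_r$ has ideal $(y_\alpha,t^r)$. Locally on overlaps,
$$ y_\alpha = g y_\beta + \xi t^r $$
for holomorphic functions $g$ and $\xi$. Setting $t=0$ shows that $g|_{X_0}=1$.

Let $X'$ be the open subset of the blowup of $X$ along $E_r$ formed by the charts
$$ \{y_\alpha = t^rw_\alpha\} \subset U_\alpha \times \CC. $$
It is a manifold with coordinates $(z_\alpha,w_\alpha,t)$, and $X' \to X$ is an open embedding where $t \neq 0$. Since $w_\alpha = gw_\beta+\xi$, the central fibre $A=\{t=0\} \subset X'$ is glued from the sets $(E \cap U_\alpha)\times\CC$ by $w_\alpha = w_\beta+\xi|_E$. Thus $\rho:A \to E$ is a torsor under $\sh O_E$.

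This torsor is nontrivial. Suppose that $w_\alpha=c_\alpha(z_\alpha)$ were a section. In the identity
$$ y_\alpha - t^rc_\alpha = g(y_\beta - t^rc_\beta) + t^r(gc_\beta+\xi-c_\alpha), $$
the last bracket would vanish on $E$, so the last term would lie in the ideal $t^r(y_\beta,t) \subset (y_\beta-t^rc_\beta,t^{r+1})$. The ideals $(y_\alpha-t^rc_\alpha,t^{r+1})$ would then glue to a flat extension of $E$ over $\CC[t]/(t^{r+1})$, algebraic by GAGA. This contradicts the maximality of $r$.

\smallskip\noindent\emph{Step 3: the limit.}
Let $x_1,\ldots,x_n \in A$ be given by Proposition \ref{proposition: Wronskian} for $\sh M = \sh L_0|_E$. Let $p_j(t) \in X'$ be the point over $t$ with the same coordinates $(z_\alpha,w_\alpha)$ as $x_j$, in some chart. For small $t \neq 0$, these are distinct points of $X_t$. Suppose that $|\sh L_t(m_1,\ldots,m_n)|$ is nonempty at these points for all small $t \neq 0$.

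The multiplicity conditions on a combination $\sum \lambda_ls_l$ are given by an $N \times h$ matrix of holomorphic functions of $t$, and our assumption is that its rank is less than $h$. So it has a nonzero holomorphic kernel vector $\lambda(t)$. After dividing by a power of $t$, we have $\lambda(0) \neq 0$. Put $s = \sum\lambda_l(t)s_l$. By (a), $s|_{X_0}$ vanishes along $E$ to some order $e<h$.

Pull $s$ back to $X'$, let $\nu$ be its order of vanishing along $A$, and let $\sigma = (t^{-\nu}s)|_A$. This is a nonzero section of $\rho^*\sh M$. In any chart, with $\sh L_X$ trivialized on $U_\alpha$ and the index $\alpha$ omitted,
$$ s = \sum_{a,b \geq 0} s_{ab}(z)y^at^b = \sum_{a,b \geq 0} s_{ab}(z)w^at^{ra+b}, \qquad \sigma = \sum_{ra+b=\nu} s_{ab}(z)w^a. $$
Since $s_{e0} \neq 0$, we have $\nu \leq re$, so $\sigma$ has degree at most $e<h \leq N$. The derivatives of $t^{-\nu}s$ in $z$ and $w$ of order less than $m_j$ vanish at $p_j(t)$ for $t \neq 0$, and by continuity also for $t=0$. Hence $\sigma$ has multiplicity at least $m_j$ at $x_j$ for all $j$, contrary to the choice of the $x_j$.
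\end{proof}

We now exhibit a family satisfying (i) and (ii) in each case. Since the conclusion concerns very general fibres, we may treat countably many line bundles at once.

\subsubsection*{Ruled surfaces (\ref{case: split})}
Let $\rho:S \to E$ be the ruling, $F$ a fibre, and $\Sigma$ the distinguished section, so that $\Sigma^2=0$. Then $\sh L = \sh O_S(k\Sigma)\otimes\rho^*\sh M$ with $\deg\sh M=1$. Translations of $E$ preserve $\sh J$, so they lift to automorphisms of $S$ preserving $\Sigma$, and they act transitively on $\Pic^1(E)$. We may therefore fix $\sh M$. Take $T=\Pic^0(E)$ and $X = \PP(\sh O\oplus\sh P)$, where $\sh P$ is a Poincar\'e bundle on $T \times E$, and define $\sh L_X$ by the same formula as $\sh L$.

The projection $X_0 = E\times\PP^1 \to \PP^1$ gives (i). If $C \equiv a\Sigma+bF$ is $\sh L$-elliptic, then $a>0$, so $C^2=0$ gives $b=0$, and $\sh L\cdot C=1$ gives $a=1$. Such curves are thus pairwise disjoint sections. Three of them would trivialize the $\PP^1$-bundle, forcing $\sh J \simeq \sh O_E$. This gives (ii).

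\subsubsection*{Du Val systems (\ref{case: Du Val})}
Let $T \subset (\PP^2)^9$ parametrize $9$ distinct points, and let $X \to T$ be the family of blowups. Let $\sh L_X$ be any integral combination of the class of a line and the exceptional classes such that $-K_{X_t}\cdot\sh L_t=1$. There are countably many of these, and they include all the classes in case \ref{case: Du Val}.

Blowing up the base points of a general pencil of cubics gives (i). If $C$ is $\sh L$-elliptic on $S=X_t$, then $K_S\cdot C=0$ by adjunction. As $K_S^2=C^2=0$, the Hodge index theorem shows that the class of $C$ is proportional to $K_S$, and $\sh L\cdot C=1$ gives $C \in |-K_S|$. Nine general points lie on only one cubic, so (ii) holds.

\subsubsection*{K3 and abelian surfaces (\ref{case: K3} and \ref{case: abelian})}
We use the following standard facts. Primitively polarized K3 surfaces of degree $2g-2$, and likewise $(1,d)$-polarized abelian surfaces, form a smooth irreducible Deligne--Mumford stack whose very general member has Picard number $1$; see \cite{Hu16} and \cite{BL04}. Let $T$ be a connected affine \'etale neighbourhood of any point of the stack, over which the polarization is given by a line bundle. (On an abelian surface, line bundles defining the same polarization are translates of each other, so the choice is immaterial.) Then $T$ dominates the stack, and (ii) holds because a surface of Picard number $1$ has no curve with $C^2=0$. So we only need one polarized surface which satisfies (i).

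In the abelian case, take a product $E \times Y$ of elliptic curves, polarized by the exterior product of line bundles of degrees $1$ and $d$, and let $f$ be the projection to $Y$.

In the K3 case with $g \geq 3$, take an elliptic K3 surface with a section $G$ and all fibres $F$ irreducible, such as a general Weierstrass fibration \cite[Chapter 11]{Hu16}. For $\sh L_0=\sh O(G+gF)$, we have
$$ \sh L_0^2 = 2g-2, \qquad \sh L_0\cdot F=1, \qquad \sh L_0\cdot G=g-2>0. $$
Every irreducible curve $C$ other than $G$ and the fibres has $C \cdot F>0$ and $C \cdot G \geq 0$. Hence $\sh L_0$ is primitive, and ample by the Nakai--Moishezon criterion.

Finally, if $g=2$, then $|\sh L|$ is the pullback of the system of lines under a double cover $S \to \PP^2$, and $(*)$ is immediate. No member is singular at an unramified point, and none passes through three points with noncollinear images.

Theorem \ref{theorem: main} is now proved in all cases.

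\begin{remark}
Case \ref{case: Atiyah} is false in every positive characteristic \cite{Za19}. This is consistent with the role of the Wronskian criterion above, since the criterion also fails there.
\end{remark}

\end{document}
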